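\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\KK}{{\rm KK}}

\title{\bf Baryon number anomaly and a second winding number
in gauge-Higgs unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anomaly of the baryon number current in the GUT-inspired
$SO(5)\times U(1)\times SU(3)$ gauge-Higgs unification model is determined to all
orders in the background fields, for arbitrary bulk masses and brane couplings of
quarks. The known formula acquires a term involving the brane scalar field, and the
universality relations behind it, so far checked numerically, are proved.
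Integration gives $\Delta B=N_f(\nu+\nu')$, where $\nu$ is the electroweak winding
number on the ultraviolet (UV) brane and $\nu'$ is an independent integer which also
changes dark fermion number. Baryon number can therefore change with no field strength
on the UV brane. The classical energy barrier for such transitions is shown to be
exactly $8\pi^2/(g_A^2z_L)$, about $29\,$TeV for a Kaluza-Klein scale of $13\,$TeV.
An explicit transition has Euclidean action below $15$, to be compared with $187$ for
the electroweak instanton.
\end{abstract}

\section{Introduction}

Baryon number is a classical symmetry of the standard model (SM) which the chiral
anomaly destroys \cite{tHooft}. With $N_f=3$ generations
\begin{align}
\partial_\mu j_B^\mu=-\frac{N_f}{32\pi^2}\Big\{g_w^2\sum_aW^a_{\mu\nu}\tilde W^{a\mu\nu}
-g'^2B_{\mu\nu}\tilde B^{\mu\nu}\Big\}.
\label{SM}
\end{align}
A transition between vacua has $\Delta B=N_f\nu$, where $\nu$ is the $SU(2)_L$ winding
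number. For $\nu\ne0$ its action is at least $8\pi^2/g_w^2\simeq187$, and it has to
cross the sphaleron barrier of about $9\,$TeV \cite{KM,ST}.

In gauge-Higgs unification (GHU) the Higgs boson is a component of a five-dimensional
gauge field, and these statements have to be reconsidered. For the GUT-inspired model
in the Randall-Sundrum (RS) space \cite{model}, Hosotani recently obtained \cite{H1}
\begin{align}
{J_B^M}_{;M}=-\frac{N_fg_A^2}{32\pi^2}\,
\frac{\delta_{2L}(y)+\delta_{2L}(y-L)}{\sqrt{-G}}
\sum_a\Big(F^{a_L}_{\mu\nu}\tilde F^{a_L\mu\nu}-F^{a_R}_{\mu\nu}\tilde F^{a_R\mu\nu}\Big).
\label{Hos}
\end{align}
The ultraviolet (UV) and infrared (IR) branes are at $y=0$ and $L$, and the labels
$a_L,a_R$ refer to $SU(2)_L\times SU(2)_R\subset SO(5)$. The formula comes from
triangle diagrams summed over Kaluza-Klein (KK) modes. The sums were done for vanishing
bulk masses and brane interactions, and were extended to the actual model by
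universality relations confirmed numerically \cite{H1,H2}. The transitions governed by
(\ref{Hos}) were left for future study.

For constant orbifold parities the localization of anomalies on branes is well
established, both in flat space \cite{ACG,SSSZ,GQ} and in warped space
\cite{HY,GW,HMS}. Freed proved the corresponding index theorems \cite{Freed}, and heat
kernel treatments are found in refs.\ \cite{Moss,IV}. Kanno and Sugimoto treated
spacetime-dependent masses, modelling boundaries by regions of large mass \cite{KS}.
In the GUT-inspired model a brane interaction makes the boundary condition of quarks
depend on a dynamical scalar field. We compute the local anomaly for such boundary
conditions.

We go beyond (\ref{Hos}) in three steps. First, we find the complete formula,
Eq.\ (\ref{main}), which has an additional term on the UV brane. We prove the
universality relations and determine where they fail. Second, we show that the
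integrated anomaly is $\Delta B=N_f(\nu+\nu')$ with a second integer $\nu'$, absent in
the SM. Third, we find the exact energy barrier, Eq.\ (\ref{barrier}), for transitions
which change $B$ without exciting gauge fields on the UV brane.

Sphalerons in other five-dimensional theories were studied in
refs.\ \cite{Ahriche,ALM}. Three four-dimensional results are closer to our second and
third steps. The $SO(5)/SO(4)$ composite Higgs model has a second, heavier branch of
sphalerons \cite{ST}, and it has configurations in which the Higgs field wraps $S^4$
\cite{DG}. Models with two $SU(2)$ factors have additional instantons which violate
$B$ \cite{MTW}. To our knowledge neither the selection rule nor the sharp barrier
derived below has been given before.

Section 2 fixes the model and Section 3 defines the currents and their anomalies.
The anomaly for a general boundary condition is computed in Section 4 and applied to
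the model in Section 5. Winding numbers are the subject of Section 6, and the barrier
that of Section 7. Section 8 is a summary. Appendix A evaluates the brane term, and
Appendix B proves an inequality for fermion zero modes.

\section{GUT-inspired GHU model}

We recall the parts of the model \cite{model,H1} that are needed. In Euclidean
signature the metric is
\begin{align}
ds^2=\frac{dx^\mu dx^\mu+du^2}{z^2},\qquad z=ku=e^{ky},\qquad
u_0=\frac1k\le u\le u_1=\frac{z_L}{k}.
\end{align}
The label $j=0,1$ denotes the UV and IR branes. For illustration we take
$m_\KK=\pi k/(z_L-1)=13\,$TeV and $kL=26.67$ from ref.\ \cite{H1}, and
$g_w=g_A/\sqrt L=0.65$.

Gauge couplings are absorbed in an anti-Hermitian connection, $\nabla=d+\cA$ and
$F=d\cA+\cA^2$. Products of forms are wedge products. The $SO(5)$ field is written in
the spinor representation, generated by commutators of
\begin{align}
\Sigma^a=\begin{pmatrix}0&i\sigma^a\\-i\sigma^a&0\end{pmatrix},\qquad
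\Sigma^4=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Sigma^5=P_{\bf4}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{align}
Its action is
\begin{align}
S=\frac1{g_A^2}\int d^4x\int_{u_0}^{u_1}\frac{du}{z}\sum_{M<N}\tr F_{MN}^\dagger F_{MN}.
\label{action}
\end{align}
Reflection in a brane takes $(\cA_\mu,\cA_u)$ to $P_{\bf4}(\cA_\mu,-\cA_u)P_{\bf4}$,
and fields are assumed smooth after this continuation. On the branes, therefore,
$F_{\mu\nu}=\diag(F_L,F_R)_{\mu\nu}$. In the vacuum only
$\cA_u(u)\propto\Sigma^4\Sigma^5$ is nonzero, and the Wilson line between the branes is
$\exp(\frac12\theta_H\Sigma^4\Sigma^5)$ with $0\le\theta_H<\pi$. A gauge transformation
can move the support of this $\cA_u$ into any subinterval.

Each quark generation consists of a $({\bf3},{\bf4})_{1/6}$ multiplet $(q,q')$ and two
$({\bf3},{\bf1})_{-1/3}$ fields $D^\pm$. Here $q$ and $q'$ are doublets of $SU(2)_L$ and
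$SU(2)_R$. There are also $n_F$ dark multiplets $\Psi^{F_q}$ in
$({\bf3},{\bf4})_{1/6}$, which do not mix with quarks. In terms of $\psi=z^{-2}\Psi$
the bulk action of either sector is
\begin{align}
\int d^4x\,du\;\bar\psi\,\cD\psi,\qquad
\cD=\gamma^\mu\nabla_\mu+\gamma^5\nabla_u+\cM(u).
\label{Dirac}
\end{align}
The warp factor enters only through the Hermitian matrix $\cM$, which contains the bulk
masses and the generation-mixing $D^+D^-$ masses. We allow any smooth $\cM$.

The boundary conditions have the form
\begin{align}
(1+\gamma^5P_j)\,\psi\big|_{u_j}=0,\qquad P_j=P_j^\dagger,\qquad P_j^2=1,
\label{BC}
\end{align}
so that left-handed components ($\gamma^5=-1$) survive where $P_j=+1$. Without brane
interactions $P_0=P_1=\diag(P_{\bf4},1,-1)$ on $(q,q',D^+,D^-)$. Dark multiplets have
$P_0=-P_{\bf4}$ and $P_1=P_{\bf4}$.

The brane scalar contains an $SU(2)_R$ doublet $\Phi(x)$, whose expectation value breaks
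$SU(2)_R\times U(1)_X$ to $U(1)_Y$. It couples to the parity-even fields of generation
$\alpha$ through $-\delta(y)(\kappa_\alpha\,\bar q'_R\Phi D^+_L+{\rm H.c.})$.
Integrating the Dirac equations across $y=0$ gives
\begin{align}
q'_L=\mu D^+_L,\qquad D^+_R=-\mu^\dagger q'_R,\qquad
\mu=\mu_\alpha(x)=-\tfrac12\kappa_\alpha\Phi(x)
\end{align}
at $y=0^+$. This is again of the form (\ref{BC}), with $P_0$ on $(q',D^+)$ replaced by
\begin{align}
P_0=2vv^\dagger-1,\qquad v=\frac1{\sqrt{1+|\mu|^2}}\begin{pmatrix}\mu\\1\end{pmatrix}.
\label{Pmu}
\end{align}
In general this $P_0$ depends on $x$ and does not commute with the gauge field.

\section{Baryon and dark fermion numbers}

Let $J_B^M$ be the Noether current which assigns charge $\frac13$ to $q$, $q'$ and
$D^\pm$. Let $J_F^M$ be the one which assigns charge $\frac13$ to $\Psi^{F_q}$. The
corresponding charges $B$ and $B_F$ are conserved classically.

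We define their anomalies by Fujikawa's gauge covariant prescription \cite{Fujikawa}.
The fields $\psi$ and $\bar\psi$ are expanded in eigenfunctions of $\cD^\dagger\cD$ and
$\cD\cD^\dagger$. The adjoint $\cD^\dagger=-\gamma^M\nabla_M+\cM$ carries the boundary
condition (\ref{BC}) with $P_j\to-P_j$. The Jacobian of a local phase rotation
$\eta(x,u)$ gives
\begin{align}
\int d^5x\sqrt{-G}\;\eta\,{J^M}_{;M}=\tfrac13\,\cI[\eta],\qquad
\cI[\eta]=\lim_{t\to0}\Big(\Tr\eta\,e^{-t\cD^\dagger\cD}-\Tr\eta\,e^{-t\cD\cD^\dagger}\Big).
\label{Idef}
\end{align}
The traces are taken with $x$ on a large torus. We set
\begin{align}
\omega_{L/R}=-\frac1{8\pi^2}\tr F_{L/R}^2
\end{align}
and choose the orientation so that a four-dimensional left-handed fermion has index
$-\int\tr F^2/8\pi^2$. In the Minkowski notation of (\ref{Hos}), $\omega_L$ stands for
$-(g_A^2/32\pi^2)\sum_aF^{a_L}_{\mu\nu}\tilde F^{a_L\mu\nu}d^4x$, and similarly for
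$\omega_R$.

\section{Anomalies}

We evaluate $\cI[\eta]$ for an arbitrary unitary connection, arbitrary $\cM$ and
arbitrary smooth $P_j(x)$. We have
\begin{align}
\cD^\dagger\cD=-(\nabla^2+{\cal E}),\qquad
{\cal E}=\tfrac12\gamma^M\gamma^NF_{MN}+\gamma^M(\nabla_M\cM)-\cM^2 .
\end{align}
At either brane let $\Pi_\pm=\frac12(1\pm\gamma^5P)$. The boundary conditions of
$\cD^\dagger\cD$ are $\Pi_+\psi=0$ and $\Pi_-\cD\psi=0$. The first one implies
$\Pi_-\gamma^\mu\nabla_\mu\psi=\gamma^\mu\Pi_+\nabla_\mu\psi
=-\gamma^\mu(\nabla_\mu\Pi_+)\psi$. The second one thus contains no tangential
derivative of $\psi$, and reads
\begin{align}
\Pi_-\nabla_u\psi+{\cal S}\psi=0,\qquad
{\cal S}=\Pi_-\big(\tfrac12\gamma^\mu\nabla_\mu P+\gamma^5\cM\big)\Pi_- .
\end{align}

For such mixed Dirichlet-Robin conditions the following is known \cite{BG}. As $t\to0$,
\begin{align}
\Tr\eta\,e^{t(\nabla^2+{\cal E})}\sim\sum_{n\ge0}t^{(n-5)/2}a_n[\eta].
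\end{align}
Each $a_n$ is the sum of a bulk integral of a density of dimension $n$ and a boundary
integral of a density of dimension $n-1$. The densities are traces of polynomials in
$\Pi_\pm$, ${\cal S}$, ${\cal E}$, $F$ and their covariant derivatives, multiplied by
$\eta$ or, on the boundary, by its normal derivatives. The dimensions are $0$ for
$\Pi_\pm$, $1$ for ${\cal S}$ and for a derivative, and $2$ for ${\cal E}$ and $F$. The
coefficients are universal numbers, independent of the gauge group. Only $n\le5$
matters in (\ref{Idef}).

Two operations exchange $\cD^\dagger\cD$ and $\cD\cD^\dagger$ together with their
boundary conditions. One is the reflection $x^1\to-x^1$ with $\psi\to\gamma^1\psi$.
The other is $(P_j,\cM)\to(-P_j,-\cM)$. After the Dirac trace, every term in the
difference (\ref{Idef}) must therefore contain one $\epsilon^{\mu\nu\rho\sigma}$ and be
odd in $(P,\cM)$. Saturating the four indices costs dimension four. A bulk term needs
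a factor of $\cM$ in addition and so has dimension at least five. Bulk terms occur only
for even $n$ \cite{BG}, so none survives. A boundary term has dimension at most four.
It is thus finite as $t\to0$, contains neither $\cM$ nor normal derivatives, and equals
$\eta$ times a four-form built from $P$, $\phi=\nabla P$ and $F$. Further derivatives
give nothing new, because $\nabla\phi=[F,P]$ and $\nabla F=0$.

Write $F=F_d+F_o$, where $F_d$ commutes with $P$ and $F_o$ anticommutes with it.
The form $\phi$ also anticommutes with $P$. A trace vanishes unless it has an even
number of anticommuting factors, and $\tr PF_o^2=0$. The only four-forms odd in $P$
are then $\tr PF_d^2$, $\tr PF_d\phi^2$ and $\tr P\phi^4$. It is convenient to use the
connection projected on the two eigenspaces of $P$,
$\frac12(\nabla+P\nabla P)=\nabla+\frac12P\phi$. Its curvature is
\begin{align}
\cF=F_d+\tfrac14\phi^2 .
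\label{calF}
\end{align}
The boundary density can now be written as
\begin{align}
c_1\tr P\cF^2+c_2\tr P\cF\phi^2+c_3\tr P\phi^4 .
\end{align}
The constants are the same at the two branes. Indeed, reflecting $u$ with
$\psi\to\gamma^5\psi$ changes only the sign of $\cM$ in $\cD^\dagger\cD$ and
$\cD\cD^\dagger$.

The constants are fixed by the fact that $\cI[1]$ is the index of $\cD$, which does not
change when the connection is deformed. Take $P=\diag(1_2,-1_2)$ and a block-diagonal
connection. Near one brane add the one-form
\begin{align}
s\,\chi(x)\begin{pmatrix}0&e\\-e^\dagger&0\end{pmatrix},\qquad e=dx^4+i\sigma^adx^a,
\end{align}
where $\chi$ is a bump function and $s$ is a parameter. Then $\cF$ is independent of
$s$, whereas $\phi^2=4s^2\chi^2\diag(ee^\dagger,e^\dagger e)$. Since
$\tr(ee^\dagger)^2=-\tr(e^\dagger e)^2\ne0$, the absence of an $s^4$ term in the index
gives $c_3=0$. Next choose $\cF=\diag(ee^\dagger,0)$ at one point and concentrate $\chi$
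there. The absence of an $s^2$ term gives $c_2=0$. Finally take $P_0=P_1=1$,
$\cM=\cA_u=0$ and a $u$-independent $\cA_\mu$. The kernels of $\cD$ and $\cD^\dagger$
consist of the left-handed and right-handed four-dimensional zero modes, so that
$2c_1=-1/8\pi^2$. We conclude that
\begin{align}
\cI[\eta]=-\frac1{16\pi^2}\sum_{j=0,1}\int_{u=u_j}\eta\,\tr P_j\cF_j^2 .
\label{general}
\end{align}

The KK sums of ref.\ \cite{H1} can also be evaluated directly, which checks the quadratic
part of (\ref{general}). Let $X(u)$ and $Y(u)$ be the matrix-valued profiles of two
gauge bosons. Let $X^{L/R}_{nm}$ be the matrix elements of $X$ between left-handed or
right-handed KK modes of masses $m_n$ and $m_m$ in the vacuum. With a Gaussian cutoff
on the KK masses, the $F$ factors of ref.\ \cite{H1} are
\begin{align}
F_{XY}&=\lim_{t\to0}\sum_{n,m}e^{-t(m_n^2+m_m^2)}
\big(X^L_{nm}Y^L_{mn}-X^R_{nm}Y^R_{mn}\big)\nonumber\\
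&=\lim_{t\to0}\Big\{\Tr e^{-tH_L}Xe^{-tH_L}Y-\Tr e^{-tH_R}Xe^{-tH_R}Y\Big\}.
\label{Fdef}
\end{align}
In the gauge $\cA_u=0$, each of $H_L$ and $H_R$ is $-\partial_u^2$ plus a bounded
potential. $H_L$ has Robin conditions where $P_j=1$ and Dirichlet conditions where
$P_j=-1$, and $H_R$ has the reverse. With $G_t(u)=e^{-u^2/4t}/\sqrt{4\pi t}$, the method
of images and Duhamel's formula give
\begin{align}
&e^{-tH_{L/R}}(u,u')=G_t(u-u')\pm\sum_jP_j\,G_t(u+u'-2u_j)+{\cal R}_{L/R},\nonumber\\
&|{\cal R}_{L/R}|\le C\Big\{t\,G_{2t}(u-u')+\sqrt t\sum_jG_{2t}(u+u'-2u_j)\Big\}.
\end{align}
The two terms in the bound come from the potential and from the Robin coefficients.
They contribute $O(\sqrt t)$ to (\ref{Fdef}). Products of two direct terms, or of two
image terms, cancel between $L$ and $R$. For the cross terms we use
$\int_0^\infty\!\int_0^\infty G_t(u-u')G_t(u+u')\,du\,du'=\frac18$ and obtain
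\begin{align}
F_{XY}=\frac14\sum_{j=0,1}\tr P_j\{X(u_j),Y(u_j)\}.
\label{FXY}
\end{align}

Bulk masses and generation mixing have dropped out. If $X(u_0)$ and $Y(u_0)$ annihilate
$\langle\Phi\rangle$, they act on the vector $v$ of (\ref{Pmu}) as they do on $D^+$, and
$\mu$ drops out as well. All gauge boson profiles of ref.\ \cite{H1} have this property,
since they are taken in the limit of large $\langle\Phi\rangle$. This proves the
universality relations for those profiles. At finite $\langle\Phi\rangle$ universality
fails. For a charged boson with $X=\diag(\bar h^L\tau^+,\bar h^R\tau^+)$ on the branes,
Eq.\ (\ref{FXY}) gives for generation $\alpha$
\begin{align}
F^\alpha_{XX^\dagger}=\frac12\Big(|\bar h^L|^2-\frac{|\bar h^R|^2}{1+|\mu_\alpha|^2}\Big)_{y=0}
+\frac12\Big(|\bar h^L|^2-|\bar h^R|^2\Big)_{y=L}.
\label{nonuniv}
\end{align}

\section{5D anomaly formula}

We apply (\ref{general}) to the quark sector. The gluon field drops out at both branes
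because $\tr P_j=0$ and color generators are traceless. The color multiplicity cancels
the factor $\frac13$ in (\ref{Idef}). At the IR brane $\cF=F$, and $D^+$ cancels $D^-$.
The $U(1)_X$ field drops out there because $\tr P_{\bf4}=\tr F_{L/R}=0$. Each generation
leaves $\frac12(\omega_L-\omega_R)$.

The UV brane gives the same expression when $\mu=0$. Appendix A shows that (\ref{Pmu})
adds an exact form $dK$ to $\tr P_0\cF_0^2$, where
\begin{align}
K&=2a\,(2F_D+da)-\frac{2a\,\mu^\dagger F_\Phi\mu+(\nabla\mu)^\dagger F_\Phi\mu
-\mu^\dagger F_\Phi\nabla\mu}{1+|\mu|^2},\nonumber\\
a&=\frac{\mu^\dagger\nabla\mu-(\nabla\mu)^\dagger\mu}{2(1+|\mu|^2)}.
\label{K}
\end{align}
Here $F_D$ is the $U(1)_X$ field strength acting on $D^+$, and $F_\Phi$ is the
$SU(2)_R\times U(1)_X$ field strength acting on $\Phi$. The three-form $K$ is gauge
invariant. We write $K_\alpha$ for its value at $\mu=\mu_\alpha$. The periodic delta
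function $\delta_{2L}$ has weight $\frac12$ at an end of the interval, so that
\begin{align}
\sqrt{-G}\,{J_B^M}_{;M}\,d^4x={}&N_f\big\{\delta_{2L}(y)+\delta_{2L}(y-L)\big\}
(\omega_L-\omega_R)\nonumber\\
&-\frac{\delta_{2L}(y)}{8\pi^2}\sum_{\alpha=1}^{N_f}dK_\alpha .
\label{main}
\end{align}
For dark multiplets the sign of $P_0$ is reversed and there is no brane interaction:
\begin{align}
\sqrt{-G}\,{J_F^M}_{;M}\,d^4x=n_F\big\{-\delta_{2L}(y)+\delta_{2L}(y-L)\big\}
(\omega_L-\omega_R).
\label{dark}
\end{align}

These formulas hold to all orders in the gauge fields and in $\Phi$, for any masses and
any warp factor. When $\nabla\Phi=0$, $K$ vanishes and (\ref{main}) reduces to
(\ref{Hos}) with the full non-Abelian field strengths. The numerical coefficients of
ref.\ \cite{H1} are therefore unaffected. For general fields, (\ref{Hos}) holds only if
the Noether current is supplemented by the brane current dual to $\sum K_\alpha/8\pi^2$.

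Leptons obey (\ref{main}) with $K=0$ when their coupling to the brane Majorana fermions
is switched off. That coupling breaks lepton number explicitly and is not considered
here.

\section{Winding numbers}

By a transition we mean a smooth Euclidean configuration which is a gauge transform of
the vacuum outside a bounded region of $\mathbb R^4$. It has four instanton numbers
\begin{align}
n^j_{L/R}=\int_{u=u_j}\omega_{L/R}\in\mathbb Z .
\end{align}
The $SO(5)$ form $\tr F^2$ is closed in five dimensions. Its integral is thus the same
on every slice of constant $u$, and
\begin{align}
n^0_L+n^0_R=n^1_L+n^1_R .
\label{Bianchi}
\end{align}
There is no such relation for the differences $n^j_L-n^j_R$, which appear in the
anomaly. Define
\begin{align}
\nu=n^0_L-n^0_R,\qquad \nu'=n^1_L-n^0_L=n^0_R-n^1_R .
\end{align}
Then $n^1_L-n^1_R=\nu+2\nu'$. The term $dK$ integrates to zero, because $K$ is gauge
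invariant and vanishes in the vacuum. Eqs.\ (\ref{main}) and (\ref{dark}) give
\begin{align}
\Delta B=N_f(\nu+\nu'),\qquad \Delta B_F=n_F\,\nu' .
\label{rule}
\end{align}

If $\Phi$ has no zero, $\Phi/|\Phi|$ trivializes the $SU(2)_R$ bundle on the UV brane.
Then $n^0_R=0$, and $\nu$ is the usual $SU(2)_L$ winding number. The Bogomolny bound on
each slice, together with $du/z=dy$, gives in this case
\begin{align}
S\ge\frac{8\pi^2L}{g_A^2}\,|n^0_L+n^0_R|=\frac{8\pi^2}{g_w^2}\,|\nu| .
\label{Bog}
\end{align}
This bound does not involve $\nu'$.

The integer $\nu'$ has a simple meaning in terms of the Higgs field. The Wilson line
$W(x)$ from the UV brane to the IR brane is a unitary $2\times2$ matrix of quaternions.
Its upper left entry has modulus $|W_{LL}|=\cos\frac12\theta(x)$, which defines the local
value $\theta(x)\in[0,\pi]$ of the Aharonov-Bohm phase. On a large three-sphere
$W_{LL}=\cos\frac12\theta_H\,(g^1_L)^{-1}g^0_L$, where $g_L^j$ are the $SU(2)_L$ gauge
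transformations on the branes. Up to orientation this map has degree $n^1_L-n^0_L$.
Hence $\nu'$ is the number of zeros of $W_{LL}$, namely of spacetime points with
$\theta(x)=\pi$, counted with sign and multiplicity.

In particular the SM relation $\Delta B=N_f\nu$ is exact as long as $\theta(x)$ never
reaches $\pi$, although the zero-mode $F$ factors of ref.\ \cite{H1} differ from $1$.
Interpolating between the vacuum and its transform by a $u$-independent $SU(2)_L$
rotation of unit winding gives $(\nu,\nu')=(\pm1,0)$. A transition with
$(\nu,\nu')=(0,\pm1)$ is constructed in the next section. All pairs of integers occur by
composition.

\section{Energy barrier}

Let $\tau=x^4$, and let $i,l$ run over the four spatial directions $(1,2,3,u)$. The
static energy of the $SO(5)$ field is
\begin{align}
E(\tau)=\frac1{g_A^2}\int d^3x\,\frac{du}{z}\,|F|^2,\qquad
|F|^2=\sum_{i<l}\tr F_{il}^\dagger F_{il}.
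\label{energy}
\end{align}
Consider the transitions with $\Delta B\ne0$ in which the $SO(5)$ field strength
$F_{\mu\nu}$ vanishes on the UV brane. They have $\nu=0$ and $\nu'\ne0$. Their barrier
$E_*$ is the infimum of $\max_\tau E(\tau)$ over this class. The other bosonic fields
can be left in their vacuum, and exciting them only adds energy. We bound $E_*$ from
above and then from below.

Put $\xi=u_1-u\ge0$ and $r^2=\vec x^{\,2}+\xi^2$. Choose $R<u_1-u_0$, and place the
vacuum $\cA_u$ in the region $\xi>R$. Let $f(0)=\pi$ and $f(r)=0$ for $r\ge R$. We add
to the vacuum the field
\begin{align}
\cA=\lambda(\tau)\,\Sigma\,d\Sigma,\qquad
\Sigma=\cos f\;\Sigma^4+\frac{\sin f}{r}\big(x^a\Sigma^a+\xi\,\Sigma^5\big),
\label{path}
\end{align}
where $\lambda$ rises from $0$ to $1$. The orbifold condition is satisfied because
$P_{\bf4}\Sigma(\xi)P_{\bf4}=-\Sigma(-\xi)$. At $\lambda=1$ we have $\cA=g^{-1}dg$ with
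$g=\Sigma^4\Sigma$, and $g=1$ for $r\ge R$. On the IR brane
\begin{align}
g=\diag(U^\dagger,U),\qquad U=\cos f+i\sin f\;\frac{x^a\sigma^a}{r}.
\end{align}
The hedgehog $U$ has unit degree, so $n^1_L=-n^1_R=\pm1$. The UV brane is untouched.
Thus $\Delta B=\pm N_f$ and $\Delta B_F=\pm n_F$.

Since $\Sigma^2=1$, the spatial field strength is $\lambda(1-\lambda)\,d\Sigma\,d\Sigma$.
Regarded as a map into $S^4$, $\Sigma$ stretches the radial direction by $|f'|$ and each
of the three angular directions by $\sin f/r$. Integration over the half-space, with
measure $\pi^2r^3dr$, gives $\int|F|^2=16\lambda^2(1-\lambda)^2V$, where
\begin{align}
V&=3\pi^2\int_0^R\frac{dr}{r}\,\sin^2\!f\,\big\{(rf')^2+\sin^2\!f\big\}\nonumber\\
&=8\pi^2+3\pi^2\int_0^R\frac{dr}{r}\,\sin^2\!f\,(rf'+\sin f)^2 .
\label{V}
\end{align}
The last integrand vanishes for $\tan\frac12f=\rho/r$. With this profile and
$\lambda=\frac12$, (\ref{path}) is one half of the $SO(5)$ symmetric solution of Jackiw
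and Rebbi \cite{JR}. To obtain compact support take $\tan\frac12f=(\rho/r)\chi(r/R)$,
where $\chi$ is smooth and equals $1$ below $\frac12$ and $0$ above $1$. Then
$V=8\pi^2+O(\rho^4/R^4)$. On the support $z\ge z_L-kR$, so that
\begin{align}
\max_\tau E(\tau)\le\frac{8\pi^2+O(\rho^4/R^4)}{g_A^2(z_L-kR)} .
\label{upper}
\end{align}
Letting $\rho/R\to0$ and $R\to0$ gives $E_*\le8\pi^2/(g_A^2z_L)$.

For the lower bound take any transition in the class, with no symmetry assumed. We show
that at some instant it supports a fermion zero mode, and that a zero mode costs energy.

Choose the gauge in which $\cA_\tau=0$ and the field equals the vacuum at early times.
At all times the field then equals the vacuum at large $|\vec x|$, and $\cA_{1,2,3}=0$
on the UV brane. Multiply $\cA$ by a smooth function of $u$ which vanishes near $u_0$
and reaches $1$ at $u_0+\delta$, with slope $O(1/\delta)$. Since $\cA_{1,2,3}=O(u-u_0)$,
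the field strength stays bounded, and $\int|F|^2$ changes by $O(\delta)$ uniformly in
$\tau$. Extend the field by zero to all $u<u_0$. Remove the remaining $\cA_u(u)$ at large
$|\vec x|$ by a gauge transformation which depends only on $u$ and equals $1$ at $u_1$.
The result is a family of compactly supported connections on the half-space $\xi\ge0$,
unchanged on the IR brane. It starts at $0$ and ends at $g^{-1}dg$, where $g$ equals $1$
outside a half-ball and is block diagonal at $\xi=0$.

Compactify the half-space to a hemisphere. Use a conformal factor which is even in $\xi$
and equals $1$ on a half-ball containing all these supports. Close the time direction to
a circle by gluing with $g$. On this five-manifold consider an auxiliary massless
fermion in the representation ${\bf4}$, with $P=P_{\bf4}$ at the single boundary. Its
index is the integral of local heat coefficients. In the curved region the connection
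vanishes, and the components with $P=1$ and $P=-1$ cancel. In the flat region
(\ref{general}) applies. The index is therefore $\frac12(n^1_L-n^1_R)=\nu'\ne0$.

Write $\gamma^4\cD=\partial_\tau+H(\tau)$. The operator $H$ is self-adjoint with discrete
spectrum, and $\partial_\tau H$ is bounded. We have
\begin{align}
\|(\pm\partial_\tau+H)\psi\|^2=\|\partial_\tau\psi\|^2+\|H\psi\|^2
\mp\langle\psi,(\partial_\tau H)\psi\rangle .
\label{flow}
\end{align}
Suppose that $H(\tau)$ never had a zero mode. It would then have a gap uniform in
$\tau$. Running the transition slowly would make (\ref{flow}) positive for both signs,
and the index would vanish. Hence $H(\tau_*)\psi=0$ for some $\tau_*$ and some
$\psi\ne0$.

Continue this solution across the brane by $\psi(-\xi)=-\gamma^5P_{\bf4}\psi(\xi)$, and
undo the conformal map. We obtain a Dirac zero mode on flat $\mathbb R^4$ with
$|\psi|=O(r^{-3})$. At least one of its two chiral parts is nonzero. By Appendix B,
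either the self-dual or the anti-self-dual part of the field strength satisfies
$\int_{\mathbb R^4}|F^\pm|^2\ge8\pi^2$. Reflection in the brane exchanges the two parts,
so that
\begin{align}
\int_{\xi>0}|F|^2=\int_{\mathbb R^4}|F^+|^2=\int_{\mathbb R^4}|F^-|^2\ge8\pi^2 .
\end{align}
Letting $\delta\to0$ shows that $\max_\tau\int|F|^2\ge8\pi^2$ for the original
transition. As $z\le z_L$ in (\ref{energy}), this matches (\ref{upper}), and
\begin{align}
E_*=\frac{8\pi^2}{g_A^2z_L}\simeq\frac{8\pi\,m_\KK}{g_w^2\,kL}\simeq29\ {\rm TeV}.
\label{barrier}
\end{align}
The first equality is exact and independent of $\theta_H$. The infimum is not attained,
since $z<z_L$ away from the IR brane.

The action of these transitions is small even when their size is of order $1/m_\KK$.
For (\ref{path}), $F_{\tau i}=\dot\lambda\,\Sigma\,\partial_i\Sigma$, and (\ref{action})
gives
\begin{align}
S&\le\frac1{g_A^2(z_L-kR)}\int d\tau\,\big\{T\dot\lambda^2+16V\lambda^2(1-\lambda)^2\big\},
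\nonumber\\
T&=4\pi^2\int_0^Rdr\,\big(r^3f'^2+3r\sin^2\!f\big).
\end{align}
With $\sqrt T\,\dot\lambda=4\sqrt V\lambda(1-\lambda)$ the $\tau$ integral equals
$\frac43\sqrt{TV}$. Take $f=\pi(1-r/R)$ and use
$\int_0^\pi\sin^4\!x\,dx/x\le\int_0^\pi\sin^3\!x\,dx=\frac43$. Then
\begin{align}
T=\pi^2(\pi^2+3)R^2,\qquad V\le\tfrac14\pi^2(3\pi^2+16),\qquad
\tfrac43\sqrt{TV}<160\,R .
\end{align}
Rounding the corner of $f$ at $r=R$ and cutting off the tails of $\lambda$ cost
arbitrarily little. For $R=z_L/2k\simeq\pi/2m_\KK$ we find
\begin{align}
S<\frac{160}{g_w^2\,kL}<15 ,
\label{small}
\end{align}
whereas (\ref{Bog}) requires $S\gtrsim187$ for $\nu\ne0$. The action tends to zero with
$R$, so the classical theory provides no positive lower bound on it in this sector.

\section{Summary}

We have determined the baryon number anomaly of the GUT-inspired GHU model for arbitrary
background fields, masses and quark brane couplings. The result (\ref{main}) completes
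Hosotani's formula by a term built from the brane scalar, and (\ref{FXY}) replaces the
numerical universality relations by an identity. The integrated anomaly (\ref{rule})
depends on two integers. The second one counts the points where the Aharonov-Bohm phase
equals $\pi$, and it changes baryon number and dark fermion number together. Processes
which leave dark fermion number unchanged obey the SM rule $\Delta B=N_f\nu$.

Two limitations should be kept in mind. The barrier (\ref{barrier}) is exact among
transitions with no field strength on the UV brane. For unrestricted transitions with
$\nu'\ne0$ we have proved only that it is an upper bound. Also, (\ref{barrier}) and
(\ref{small}) refer to the classical two-derivative action. Operators of higher dimension
matter for small configurations, and we have not computed a tunneling or thermal rate.
Such a calculation would be of interest, since $E_*$ is only about twelve times the
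temperature of the left-right phase transition of the model \cite{phase,H1}.

\section*{Data availability}

No data or software were used. The numbers quoted follow from the closed formulas in the
text and the parameters of Section 2.

\appendix

\section{The brane term}

We work at fixed color in the three-dimensional space $(q',D^+)$, where $P=2vv^\dagger-1$
and $F=F_D+\hat F$ with $\hat F=\diag(F_\Phi,0)$. The vector $v$ transforms as
$(\Phi,1)$, and $v^\dagger\nabla v$ equals the one-form $a$ in (\ref{K}). The projected
connection on the line spanned by $v$ has curvature $F_D+da$. Therefore
\begin{align}
\tr P\cF^2=2(F_D+da)^2-\tr\cF^2 .
\label{A1}
\end{align}

Put $b=\frac12P\phi$. Then $\nabla b=\frac12\phi^2-F_o$ and $b^2=-\frac14\phi^2$, which
gives (\ref{calF}). The curvature of $\nabla+sb$ is $F_s=F+s\nabla b+s^2b^2$. Since $b$
anticommutes with $P$, we have $\tr bF_s=(1-s)\tr bF$. The transgression formula yields
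\begin{align}
\tr\cF^2-\tr F^2=2\,d\int_0^1ds\,\tr bF_s=d\,\tr bF .
\label{A2}
\end{align}
Explicitly $b=2a\,vv^\dagger+v(\nabla v)^\dagger-(\nabla v)v^\dagger$, which is traceless.
Hence
\begin{align}
\tr bF=2a\,v^\dagger\hat Fv+(\nabla v)^\dagger\hat Fv-v^\dagger\hat F\nabla v .
\end{align}
Derivatives of the normalization factor of $v$ cancel between the last two terms, so
$\tr bF$ is the fraction in the first line of (\ref{K}). At $\mu=0$, (\ref{A1}) equals
$2F_D^2-\tr F^2$. Subtracting this value and using (\ref{A2}), we get
\begin{align}
\tr P\cF^2-\tr P\cF^2\big|_{\mu=0}=d\big\{2a(2F_D+da)-\tr bF\big\}=dK .
\end{align}

\section{Zero modes and field energy}

Let $\cA$ be a smooth, compactly supported $U(N)$ connection on $\mathbb R^4$, with
coordinates numbered $1,\dots,4$ in this appendix. Define
\begin{align}
\beta^\pm_a=i\big(\tfrac12\epsilon_{abc}F_{bc}\pm F_{4a}\big),\qquad
|F^\pm|^2=\tfrac12\sum_a\tr(\beta_a^\pm)^2 ,
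\end{align}
so that $|F|^2=|F^+|^2+|F^-|^2$. Suppose that $(\nabla_4+i\sigma^a\nabla_a)\psi=0$ with
$\psi\ne0$ and $|\psi|=O(r^{-3})$. We show that $\int|F^+|^2\ge8\pi^2$. The opposite
chirality gives the same bound for $F^-$. The method, which combines a refined Kato
inequality with the sharp Sobolev inequality, was used by Frank and Loss for Abelian
fields \cite{FL}; see also ref.\ \cite{WZ}. A similar argument gives the energy gap for
Yang-Mills solutions \cite{GKS}.

Applying $\nabla_4-i\sigma^a\nabla_a$ gives $-\nabla^2\psi=\sigma^a\beta^+_a\psi$. Regard
$\psi$ as an $N\times2$ matrix, and put $\varrho=\psi^\dagger\psi$ and
$m_a=\psi(\sigma^a)^T\psi^\dagger$. Then
$\langle\psi,\sigma^a\beta_a^+\psi\rangle=\sum_a\tr\beta^+_am_a$, and
\begin{align}
\sum_a\tr m_a^2=2(\tr\varrho)^2-\tr\varrho^2\le\tfrac32|\psi|^4 .
\end{align}
The Cauchy-Schwarz inequality gives the pointwise bound
\begin{align}
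|\langle\psi,\sigma^a\beta^+_a\psi\rangle|\le\sqrt3\,|F^+|\,|\psi|^2 .
\label{B1}
\end{align}

Let $h=(|\psi|^2+\varepsilon^2)^{1/2}$, and let $\hat n$ be the direction of its gradient.
Then $|\partial h|\le|\nabla_{\hat n}\psi|$. The Dirac equation expresses
$\nabla_{\hat n}\psi$ as a sum of the three perpendicular derivatives with unitary
coefficients. Thus $|\nabla_{\hat n}\psi|^2\le3(|\nabla\psi|^2-|\nabla_{\hat n}\psi|^2)$,
and $|\partial h|^2\le\frac34|\nabla\psi|^2$. Together with (\ref{B1}) this implies
\begin{align}
h\,\partial^2h+|\partial h|^2=|\nabla\psi|^2-\langle\psi,\sigma^a\beta^+_a\psi\rangle
\ge\tfrac43|\partial h|^2-\sqrt3\,|F^+|\,h^2 .
\end{align}
In terms of $w=h^{2/3}$ the inequality reads $-\partial^2w\le\frac2{\sqrt3}|F^+|w$.
Multiply it by $\varphi=w-\varepsilon^{2/3}\ge0$, which decays as $r^{-6}$, and integrate
by parts. The sharp Sobolev inequality on $\mathbb R^4$ \cite{Sobolev} is the first step in
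\begin{align}
\frac{8\pi}{\sqrt6}\,\|\varphi\|_4^2\le\int|\partial\varphi|^2
\le\frac2{\sqrt3}\int|F^+|\,w\,\varphi .
\end{align}
As $\varepsilon\to0$, both $w$ and $\varphi$ tend to $w_0=|\psi|^{2/3}\in L^4$. The limit
can be taken under the integrals, since $\varphi\le w_0$ and $F$ has compact support. The
right side is then at most $\frac2{\sqrt3}\|F^+\|_2\|w_0\|_4^2$. Dividing by
$\|w_0\|_4^2$, we arrive at
\begin{align}
\int_{\mathbb R^4}|F^+|^2\ge8\pi^2 .
\end{align}

\end{document}
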